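\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\title[Gradient estimates of $q$-harmonic functions]{A short proof of the
gradient estimates for $q$-harmonic functions of the fractional
Schr{\"o}dinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha \in (0,1]$ and let $q$ be H{\"o}lder continuous of order
$\eta > 1-\alpha$ on a bounded open set $D \subset \R^d$. T.~Kulczycki proved
that every nonnegative $q$-harmonic function $u$ of $\Delta^{\alpha/2}+q$ has
a gradient in $D$ and that
$|\nabla u(x)| \le c\,u(x)/(\dist(x,\partial D)\wedge 1)$, with a similar bound
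for bounded $u$ of any sign. We give a short, self-contained proof. We freeze
the potential at one point, average the mean value property over the radius of
the ball, and differentiate once under the expectation. No iteration of
H{\"o}lder exponents is needed, and we use no Green function, Poisson kernel or
Schauder estimate. The Harnack inequality is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha \in (0,1]$ and $d \in \N$. Let $X_t$ be the symmetric
$\alpha$-stable process in $\R^d$, and let $\tau_W$ be its first exit time from
a set $W$. Given a bounded Borel function $q$ on an open set $D \subset \R^d$,
a Borel function $u:\R^d \to \R$ is called \emph{$q$-harmonic} in $D$ if
\begin{equation}\label{mvp}
u(x) = E^x\big[e_q(\tau_W)\,u(X_{\tau_W})\big], \qquad
e_q(t) = \exp\Big(\int_0^t q(X_s)\,ds\Big),
\end{equation}
whenever $W$ is bounded and open, $\overline W \subset D$ and $x \in W$.
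Absolute convergence of the expectation is part of the definition. Such
functions solve $\Delta^{\alpha/2}u + qu = 0$ weakly in $D$; see
\cite[Theorem 5.5]{BB1999}.

Our aim is a simple proof of the following result of T.~Kulczycki
\cite[Theorem 1.1]{K2013}. We write $\delta_D(x) = \dist(x,\partial D)$.

\begin{theorem}\label{mainthm}
Let $D \subset \R^d$ be bounded and open. Suppose that $q: D \to \R$ satisfies
$|q(x)-q(y)| \le A|x-y|^\eta$ for $x,y \in D$, where $\eta > 1-\alpha$, and that
$u$ is $q$-harmonic in $D$. If $u$ is nonnegative on $\R^d$ or bounded on
$\R^d$, then $u$ is differentiable at every point of $D$. In the first case
\begin{equation}\label{nonnegative}
|\nabla u(x)| \le c\,\frac{u(x)}{\delta_D(x)\wedge 1}, \qquad x \in D,
\end{equation}
and in the second case
\begin{equation}\label{bounded}
|\nabla u(x)| \le c\,\frac{\|u\|_\infty}{\delta_D(x)\wedge 1}, \qquad x \in D.
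\end{equation}
The constant $c$ depends only on $d$, $\alpha$, $\eta$, $A$ and $\sup_D|q|$.
\end{theorem}

The theorem fails for $\eta = 1-\alpha$ \cite[Proposition 1.2]{K2013}. Its
counterparts for $\alpha = 2$ and $\alpha \in (1,2)$ are due to M.~Cranston and
Z.~Zhao \cite{CZ1990} and to K.~Bogdan, T.~Kulczycki and A.~Nowak
\cite{BKN2002}. For $q=0$, estimate \eqref{nonnegative} has been extended to
other L\'evy processes in \cite{KR2016} and \cite{GJZ2022}.

For $\alpha \le 1$ the gradient of the Green function is not integrable, so
boundedness of $qu$ is not enough to differentiate its Green potential. The
proof in \cite{K2013} therefore builds up the regularity of $u$ first. It
estimates differences of Green functions by a reflection argument, with a
separate computation for $d=\alpha=1$. It then improves the H{\"o}lder exponent
of $u$ in about $1/\alpha$ steps, and finally proves differentiability. It also
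relies on gradient estimates from \cite{BKN2002}, and on conditional gauge
bounds and the Harnack inequality from \cite{BB2000}. The only other route we
know of is to combine the Harnack inequality with H{\"o}lder and Schauder
estimates for $\Delta^{\alpha/2}u = g$, applied repeatedly with $g=-qu$; for
such estimates see \cite{S2007}, \cite{BK2017} and, for nonnegative solutions,
\cite{CLWX2025}. That route keeps the iteration, and the kernel estimates move
into the quoted theorems.

The proof below needs no prior regularity of $u$, not even continuity. To
differentiate $u$ at the origin, put $\lambda = q(0)$ and write the equation as
\[
(\Delta^{\alpha/2}+\lambda)u = -f, \qquad f = (q-\lambda)u.
\]
As soon as $u$ is locally bounded we have $|f(y)| \le c|y|^\eta$ near $0$, and
this is all we need to know about $f$. We then average the mean value formula
for $\Delta^{\alpha/2}+\lambda$ over the radius of the ball. By scaling and
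rotation invariance alone, this expresses $u$ through mollifications of $u$ at
scales at least $1$ and mollifications of $f$ at the scales $|X_t|$; see
\eqref{representation}. The gradients of the latter at $0$ are bounded by a
multiple of $|X_t|^{\eta-1}$. Since $E^0|X_t|^{\eta-1} = c\,t^{(\eta-1)/\alpha}$,
this bound is integrable at $t=0$ exactly when $\eta > 1-\alpha$.

The argument uses the H{\"o}lder condition at one point only. It gives the
following normalized statement, from which Theorem \ref{mainthm} follows by
rescaling. Put $B_r = B(0,r)$ and
\[
N(u) = \int_{\R^d} \frac{|u(y)|}{(1+|y|)^{d+\alpha}}\,dy.
\]

\begin{proposition}\label{local}
There is $b = b(d,\alpha) > 0$ with the following property. Let
$\eta \in (1-\alpha,1]$, let $q$ be a Borel function such that
\[
|q(y)| \le b, \qquad |q(y)-q(0)| \le |y|^\eta, \qquad y \in B_3,
\]
and let $u$ be $q$-harmonic in $B_3$. Then, with $c = c(d,\alpha,\eta)$:
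\begin{enumerate}
\item[(i)] if $u \ge 0$ on $\R^d$, then $N(u) \le c\,u(0)$;
\item[(ii)] if $N(u) < \infty$, then $u$ is differentiable at $0$ and
$|\nabla u(0)| \le c\,N(u)$.
\end{enumerate}
\end{proposition}

The individual devices are known. Averaging exit distributions over the radius
is standard for harmonic functions; see \cite{B1997}, \cite{BB1999} and
\cite{GK2018}. Freezing a coefficient comes from classical Schauder theory
\cite[Chapter 6]{GT2001}, and \eqref{duhamel} below is the usual perturbation
identity for Feynman--Kac functionals, cf.~\cite{CZ1995}. Part (i), together
with the bound \eqref{sup}, is a form of the Harnack inequality of
\cite{BB2000}, which we reprove because it takes only a few lines here. What we
have not seen elsewhere is the combination of the frozen potential with the
averaged radius, which removes both the iteration and the kernel estimates.

Section 2 lists the textbook facts on which the proof rests. Section 3 contains
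the averaging formula and two estimates for the process up to its exit from the
unit ball. Proposition \ref{local} and Theorem \ref{mainthm} are proved in
Section 4.

\section{Preliminaries}

From now on $c$ is a positive finite constant that depends at most on $d$,
$\alpha$, $\eta$ and may differ between occurrences. Integrals without a stated
domain are over $\R^d$. For a Borel function $f$ and $\rho > 0$ we denote the
mean value of $|f|$ over $B_{3\rho}$ by
\[
M_\rho f = \frac{1}{|B_{3\rho}|}\int_{B_{3\rho}} |f(y)|\,dy.
\]

Under $P^x$, $X_t$ is the L\'evy process with c\`adl\`ag paths that starts at
$x$ and satisfies $E^x e^{i\xi\cdot(X_t-x)} = e^{-t|\xi|^\alpha}$. This
characteristic function is integrable, so $X_t$ has a bounded density for each
$t>0$. We put $\tau_W = \inf\{t \ge 0: X_t \notin W\}$ and abbreviate
\[
P = P^0, \qquad E = E^0, \qquad \tau = \tau_{B_1}.
\]
Besides the Markov property we use three facts.

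\medskip
\noindent\textbf{Scaling and rotation.} Let $x \in \R^d$, $s>0$ and let $O$ be
an orthogonal matrix. The characteristic function shows that
\begin{equation}\label{scaling}
\text{under $P$ the process } \big(x + sOX_{t/s^\alpha}\big)_{t \ge 0}
\text{ has the law } P^x.
\end{equation}
This process leaves $B(x,s)$ at time $s^\alpha\tau$.

\medskip
\noindent\textbf{The first long jump.} The L\'evy measure of $X_t$ has the
density $\nu(y) = c|y|^{-d-\alpha}$. Put $\kappa = \int_{|y|>2}\nu(y)\,dy$. Let
$\sigma$ be the time of the first jump of length greater than $2$, and let
$J = X_\sigma - X_{\sigma-}$. Let $Y_t$ be $X_t$ with all jumps of length
greater than $2$ removed. By the L\'evy--It\^o decomposition
\cite[Section 19]{Sato}, $Y$, $\sigma$ and $J$ are independent, $\sigma$ is
exponential with rate $\kappa$, and $J$ has the density $\nu/\kappa$ on
$\{|y|>2\}$.

A jump longer than $2$ takes the process out of $B_1$. Also $|X_{\tau-}| \le 1$,
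and no jump up to time $\sigma$ is longer than $|J|$. Hence, $P$-a.s.,
\begin{equation}\label{jump}
\tau \le \sigma, \qquad 1 \le |X_\tau| \le 1+|J| \le 2|J|.
\end{equation}

\medskip
\noindent\textbf{Differentiation at a point.} Let $\mu$ be a measure and let
$F(\cdot,x) \in L^1(\mu)$ for each $x \in B_1$. Suppose that there is
$L \in L^1(\mu)$ such that for $\mu$-a.e.\ $\omega$ the function
$F(\omega,\cdot)$ is differentiable at $0$ and
\begin{equation}\label{dominated}
|F(\omega,x) - F(\omega,0)| \le L(\omega)|x|, \qquad x \in B_1.
\end{equation}
Then $x \mapsto \int F(\omega,x)\,\mu(d\omega)$ is differentiable at $0$, and
its gradient there has length at most $\|L\|_{L^1(\mu)}$. This is the dominated
convergence theorem applied to
$|F(\omega,x)-F(\omega,0)-x\cdot\nabla F(\omega,0)|/|x| \le 2L(\omega)$.

\section{Estimates of the process stopped on leaving a ball}

We first show that averaging over the radius of a ball amounts to mollifying at
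the random scales $|X_\tau|$ and $|X_t|$. For $x \in \R^d$ and $w \ne 0$ we
write $T_w = \tau_{B(x,|w|)}$. The centre $x$ will always be the starting point
of the process.

\begin{lemma}\label{averaging}
Let $\psi$ be a radial probability density on $\R^d$, let $x \in \R^d$ and let
$F \ge 0$ be a Borel function on $[0,\infty)\times\R^d$. Then
\begin{align}
\int \psi(w)\,E^x F(T_w,X_{T_w})\,dw
&= E\int \psi(w)\,F\big(|w|^\alpha\tau,\,x+|X_\tau|w\big)\,dw, \label{av1}\\
\int \psi(w)\,E^x\!\int_0^{T_w}\! F(t,X_t)\,dt\,dw
&= E\int_0^\tau\!\!\int |w|^\alpha\psi(w)\,
F\big(|w|^\alpha t,\,x+|X_t|w\big)\,dw\,dt. \label{av2}
\end{align}
Each identity holds also for signed $F$, provided its sides are finite for $|F|$.
\end{lemma}

\begin{proof}
Let $s=|w|$. By \eqref{scaling}, for every orthogonal matrix $O$,
\begin{align*}
E^xF(T_w,X_{T_w}) &= E\,F(s^\alpha\tau,\,x+sOX_\tau),\\
E^x\int_0^{T_w}F(t,X_t)\,dt
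&= E\int_0^\tau s^\alpha F(s^\alpha t,\,x+sOX_t)\,dt.
\end{align*}
Average over $O$ with respect to the Haar probability measure. For each fixed
$v \in \R^d$, the vector $Ov$ is then distributed as $|v|\theta$ with $\theta$
uniform on the unit sphere (on $\{-1,1\}$ if $d=1$). So on the right we may
replace $sOX_\tau$ by $|X_\tau|s\theta$ and $sOX_t$ by $|X_t|s\theta$, and
average over $\theta$. Since $\psi$ is radial, integration in polar coordinates
gives \eqref{av1} and \eqref{av2}. For signed $F$ take positive and negative
parts.
\end{proof}

The next two lemmas control the right-hand sides of \eqref{av1} and \eqref{av2}.

\begin{lemma}\label{exit}
For $|a| \le \kappa/2$ and every Borel function $u$ on $\R^d$,
\[
c^{-1}N(u) \le E\big[e^{a\tau}M_{|X_\tau|}u\big] \le c\,N(u).
\]
\end{lemma}

\begin{proof}
By Tonelli's theorem the expectation equals $|B_3|^{-1}\int |u(y)|h(y)\,dy$, where
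\[
h(y) = E\big[e^{a\tau}|X_\tau|^{-d};\ |y| < 3|X_\tau|\big].
\]
We have to show that $h(y)$ is comparable with $(1+|y|)^{-d-\alpha}$.

If $|y| < 3|X_\tau|$, then $1+|y| \le 4|X_\tau| \le 8|J|$ by \eqref{jump}.
Since $\tau \le \sigma$ and $\sigma$ is independent of $J$,
\[
h(y) \le \frac{4^d}{(1+|y|)^d}\,E\big[e^{\kappa\sigma/2}\big]\,
P\big(8|J| \ge 1+|y|\big) \le \frac{c}{(1+|y|)^{d+\alpha}}.
\]

For the lower bound consider the event
$S = \{|Y_t|<1 \text{ for all } t<\sigma\}$. It has positive probability,
because $Y$ stays in $B_1$ for a positive time and $\sigma$ is an independent
exponential variable. On $S$ we have $\tau=\sigma$, so
$3|X_\tau| \ge 3(|J|-1) > |J|$. Using \eqref{jump} and the independence of $J$
and $(Y,\sigma)$, we get
\[
h(y) \ge E\big[e^{-\kappa\sigma/2};\,S\big]\;
E\big[(2|J|)^{-d};\ |J|>|y|\big] = \frac{c}{(2\vee|y|)^{d+\alpha}}. \qedhere
\]
\end{proof}

\begin{lemma}\label{moment}
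If $1-\alpha < \eta \le 1$, then
\[
E\int_0^\tau e^{\kappa t/4}\,|X_t|^{\eta-1}\,dt < \infty.
\]
\end{lemma}

\begin{proof}
Put $\gamma = 1-\eta$, so that $0 \le \gamma < \alpha \le d$. As $X_1$ has a
bounded density, for every $x \in \R^d$ we have
$E|x+X_1|^{-\gamma} \le 1 + c\int_{B_1}|y|^{-\gamma}\,dy \le c$. By scaling,
$E|x+X_t|^{-\gamma} \le c\,t^{-\gamma/\alpha}$. The Markov property at time
$t/2$ and the inequality $\tau \le \sigma$ give
\[
E\big[|X_t|^{-\gamma};\ t<\tau\big]
\le P(\tau>t/2)\,\sup_x E|x+X_{t/2}|^{-\gamma}
\le c\,e^{-\kappa t/2}\,t^{-\gamma/\alpha}.
\]
Multiply by $e^{\kappa t/4}$ and integrate over $t>0$. The integral is finite
since $\gamma<\alpha$.
\end{proof}

Lemma \ref{exit} reflects the familiar principle, expressed by the
Ikeda--Watanabe formula \cite{IW1962}, that distant exit positions are reached
by a single jump. Since it allows both signs of $a$, it replaces the conditional
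gauge bounds. Lemma \ref{moment} is the only place where the threshold
$1-\alpha$ enters the proof.

\section{Proof of the main result}

We begin with an elementary estimate for mollifications.

\begin{lemma}\label{mollifier}
Let $k \in C^1(\R^d)$ vanish outside $B_1$, let $\rho>0$ and let $f$ be locally
integrable. Then $F(x) = \int k(w)f(x+\rho w)\,dw$ is of class $C^1$ and
\begin{equation}\label{moll1}
|F(x)-F(0)| \le c\,\|\nabla k\|_\infty\,\rho^{-1}(M_\rho f)\,|x|,
\qquad |x| \le \rho.
\end{equation}
If $|f(y)| \le K|y|^\eta$ on $\R^d$, where $0<\eta\le1$, then
\begin{equation}\label{moll2}
|F(x)-F(0)| \le c\,K\,\|\nabla k\|_\infty\,\rho^{\eta-1}|x|, \qquad x \in \R^d.
\end{equation}
\end{lemma}

\begin{proof}
We have $F(x) = \rho^{-d}\int k((y-x)/\rho)f(y)\,dy$. Hence $F \in C^1$ and
$|\nabla F(x)| \le \|\nabla k\|_\infty\,\rho^{-d-1}\int_{B(x,\rho)}|f|$, which
gives \eqref{moll1}. For $|x| \le \rho$, \eqref{moll2} follows from
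\eqref{moll1} because $M_\rho f \le K(3\rho)^\eta$. For $|x|>\rho$, both
$|F(x)|$ and $|F(0)|$ are at most $cK\|k\|_\infty|x|^\eta$, and we have
$\|k\|_\infty \le \|\nabla k\|_\infty$ and $|x|^\eta \le \rho^{\eta-1}|x|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We take $b = \kappa/8$.

(i) By \eqref{mvp}, $u(0) \ge E[e^{-bT_w}u(X_{T_w})]$ for $0<|w|<3$. Average
this over $w \in B_3$ and apply \eqref{av1} with $x=0$ and the uniform density
on $B_3$. As $|w|^\alpha \le 3$ and $3b \le \kappa/2$, Lemma \ref{exit} yields
\[
u(0) \ge E\big[e^{-3b\tau}M_{|X_\tau|}u\big] \ge c^{-1}N(u).
\]

(ii) Fix a radial probability density $\varphi \in C^1(\R^d)$, depending only
on $d$, whose support is a compact subset of $B_1\setminus\{0\}$.

\medskip
\textbf{Step 1:} \emph{local boundedness.} Let $x \in B_2$. For $\rho \ge 1$ we
have $B(x,\rho) \subset B_{3\rho}$, so
$\int\varphi(w)|u(x+\rho w)|\,dw \le c\,M_\rho u$. We use this with
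$\rho = |X_\tau|$. By \eqref{av1} and Lemma \ref{exit},
\begin{equation}\label{integrable}
\int \varphi(w)\,E^x\big[e^{2bT_w}|u(X_{T_w})|\big]\,dw
\le c\,E\big[e^{2b\tau}M_{|X_\tau|}u\big] \le c\,N(u).
\end{equation}
For $0<|w|<1$ the closure of $B(x,|w|)$ lies in $B_3$. So by \eqref{mvp} the
left-hand side is at least $|u(x)|$, and
\begin{equation}\label{sup}
|u(x)| \le c\,N(u), \qquad x \in B_2.
\end{equation}
Put $\lambda = q(0)$, and let $f = (q-\lambda)u$ on $B_2$ and $f=0$ elsewhere.
Then $f$ is bounded and
\begin{equation}\label{fbound}
|f(y)| \le c\,N(u)\,|y|^\eta, \qquad y \in \R^d.
\end{equation}

\medskip
\textbf{Step 2:} \emph{freezing the potential.} Fix $x \in B_1$. By
\eqref{integrable}, for almost every $w$ with $\varphi(w)>0$ the time $T=T_w$
satisfies $E^x[e^{2bT}|u(X_T)|] < \infty$. Fix such a $w$. Integrating the
derivative of the Lipschitz function
$t \mapsto \exp(\lambda t+\int_t^Tq(X_s)\,ds)$ over $[0,T]$, we obtain
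\begin{equation}\label{duhamel}
e_q(T) = e^{\lambda T} + \int_0^T e^{\lambda t}\,\big(q(X_t)-\lambda\big)
\exp\Big(\int_t^T q(X_s)\,ds\Big)\,dt.
\end{equation}
Multiply by $u(X_T)$ and take the expectation $E^x$. Fubini's theorem applies,
since the integral of the absolute value of the integrand in \eqref{duhamel} is
at most $2bTe^{bT} \le 2e^{2bT}$. On $\{t<T\}$ we have
$X_t \in B(x,|w|) \subset B_2$, and the Markov property and \eqref{mvp} give
\[
E^x\Big[\exp\Big(\int_t^T q(X_s)\,ds\Big)u(X_T)\ \Big|\ X_s,\ s \le t\Big]
= u(X_t).
\]
Therefore
\[
u(x) = E^x\big[e^{\lambda T}u(X_T)\big] + E^x\int_0^T e^{\lambda t}f(X_t)\,dt.
\]
Now integrate against $\varphi(w)\,dw$ and apply Lemma \ref{averaging}. The
first term converges absolutely by \eqref{integrable}. The second does so
because $f$ is bounded and $E\int_0^\sigma e^{bt}\,dt<\infty$. With the notation
\[
k_t(w) = e^{\lambda t|w|^\alpha}\varphi(w), \qquad
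\ell_t(w) = |w|^\alpha k_t(w),
\]
we get for every $x \in B_1$
\begin{equation}\label{representation}
u(x) = E\int k_\tau(w)\,u\big(x+|X_\tau|w\big)\,dw
+ E\int_0^\tau\!\!\int \ell_t(w)\,f\big(x+|X_t|w\big)\,dw\,dt.
\end{equation}

\medskip
\textbf{Step 3:} \emph{differentiation.} On a neighbourhood of the support of
$\varphi$ the function $|w|^\alpha$ is smooth and less than $1$. Hence $k_t$
and $\ell_t$ are of class $C^1$, vanish outside $B_1$, and satisfy
\[
\|\nabla k_t\|_\infty + \|\nabla\ell_t\|_\infty
\le c\,(1+bt)\,e^{bt} \le c\,e^{\kappa t/4}.
\]
The function $u$ is locally integrable since $N(u)<\infty$, and $X_t \ne 0$
almost everywhere with respect to $dP\,dt$. So Lemma \ref{mollifier} applies to
both integrals over $w$ in \eqref{representation}, and they are $C^1$ functions
of $x$. For the first we use \eqref{moll1} with $\rho = |X_\tau| \ge 1$. For the
second we use \eqref{fbound} and \eqref{moll2} with $\rho = |X_t|$. We find that
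they satisfy \eqref{dominated} with, respectively,
\[
L = c\,e^{\kappa\tau/4}M_{|X_\tau|}u
\qquad\text{and}\qquad
L = c\,N(u)\,e^{\kappa t/4}|X_t|^{\eta-1}.
\]
By Lemma \ref{exit}, the integral of the first bound with respect to $dP$ is at
most $cN(u)$. By Lemma \ref{moment}, so is the integral of the second with
respect to $1_{\{t<\tau\}}\,dP\,dt$. The differentiation rule of Section 2 now
shows that $u$ is differentiable at $0$ and $|\nabla u(0)| \le c\,N(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The function $q$ is bounded, because it is H{\"o}lder continuous on a bounded
set. Choose $r_0 \in (0,1/3]$ such that $r_0^\alpha\sup_D|q| \le b$ and
$r_0^\alpha A \le 1$. Fix $z \in D$ and put $r = r_0(\delta_D(z)\wedge1)$, so
that $B(z,3r) \subset D$. Define
\[
\tilde u(y) = u(z+ry) \quad (y \in \R^d), \qquad
\tilde q(y) = r^\alpha q(z+ry) \quad (y \in B_3).
\]
By \eqref{scaling}, $\tilde u$ is $\tilde q$-harmonic in $B_3$. For $y \in B_3$
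we have $|\tilde q(y)| \le b$ and, since $|ry|<1$,
\[
|\tilde q(y)-\tilde q(0)| \le |ry|^\eta \le |ry|^{\eta\wedge1}
\le |y|^{\eta\wedge1}.
\]
Thus Proposition \ref{local} applies with the exponent
$\eta\wedge1 \in (1-\alpha,1]$. If $u \ge 0$, then $N(\tilde u) \le c\,u(z)$ by
part (i). If $u$ is bounded, then $N(\tilde u) \le c\,\|u\|_\infty$ by the
definition of $N$. In both cases part (ii) shows that $u$ is differentiable at
$z$ and
\[
|\nabla u(z)| = \frac{|\nabla\tilde u(0)|}{r}
\le \frac{c}{r_0}\,\frac{N(\tilde u)}{\delta_D(z)\wedge1}.
\]
This proves \eqref{nonnegative} and \eqref{bounded}.
\end{proof}

\end{document}
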